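\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}[1]{\left\|#1\right\|}

\title{Join the Shortest Queue from Any Initial State.\\ One Diffusion Across the Heavy Traffic Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ parallel exponential servers under the Join the Shortest Queue (JSQ) policy. We construct one explicit reflected diffusion which approximates the whole occupancy process on the scale $\sqrt n$, from every initial state, at every time, and for every load $\lambda$ between $1-c/\log n$ and $2$. The error in distribution is $O(\eps\log^2n)$, where $\eps^2=\max\{1-\lambda,n^{-1/2}\}$. The pathwise error on $[0,T]$ is $O(\eps\sqrt T\log n)$ for all $T\ge1$. The constants are absolute, and the order $\eps$ cannot be improved for this approximation. As a consequence, the Halfin-Whitt limit of Eschenfeldt and Gamarnik, proved for bounded times and initial deviations $O(\sqrt n)$, remains valid for times $o(n)$ and initial deviations $o(n)$. Both ranges are sharp.
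\end{abstract}

\section{Introduction.}
In the $M/M/n$-JSQ system, customers arrive at rate $\lambda n$ and join the shortest of $n$ queues, each served at rate one. Its behavior for large $n$ and $\lambda$ near one is known through several limit theorems. Each fixes a speed at which $\lambda$ tends to one, fixes a matching time scale, and starts the system in a state suited to that regime. They do not describe the fluctuations of a system which starts, say, with half of its servers idle and the rest heavily backlogged. Nor can the initial state be treated separately from the load. A server with a long initial queue is unavailable for a long time, so a single system may pass through several regimes in turn.

The first of these theorems is due to Eschenfeldt and Gamarnik \cite[Theorem 2]{EG}. They assume that $\sqrt n(1-\lambda)\to\beta>0$, that initial queue lengths are bounded, and that all but $O(\sqrt n)$ of them equal one. They prove that on bounded time intervals the scaled occupancy process converges to a two-dimensional reflected Ornstein-Uhlenbeck process, with deterministic higher coordinates.

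Our main result, Theorem \ref{thm:main}, removes all conditions on the initial state and on time, and allows any load from $1-c/\log n$ to $2$. We add to the equations of \cite{EG} an explicit input from the initial customers and a correction to the drift. We then recover every coordinate of the occupancy process from one scalar path. Theorem \ref{thm:HW} determines how far the uncorrected equations remain valid, and Theorem \ref{thm:lower} shows that our error bound is optimal up to logarithms.

The proof rests on a coupling whose error is small compared with $\sqrt T$ for every horizon $T$. We obtain it from a weighted energy estimate when $T$ is small, and by averaging the number of idle servers when $T$ is large. An error made $T$ time units in the past affects the present distribution only through a factor $T^{-1/2}$. Summing over dyadic blocks therefore gives a bound which is uniform in time.

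We turn to earlier work. In the Halfin-Whitt regime, Braverman justified the interchange of limits \cite{Br1} and found a stationary convergence rate for finite buffers \cite{Br2}. Banerjee and Mukherjee \cite{BM} studied the stationary diffusion. The process limit was extended to other policies by Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW1,MBLW2}, and to heterogeneous servers by B\"uke, Mukhopadhyay and Tekin \cite{BMT}. General initial states have been treated on the coarser scale $n$, through the fluid limit in \cite{MBLW2}. For lighter loads, Liu and Ying \cite{LY} give stationary bounds.

For heavier loads the closest results are the following. Gupta and Walton \cite{GW} found a one-dimensional limit in the non-degenerate slowdown regime, where $1-\lambda$ has order $1/n$. Zhao, Banerjee and Mukherjee \cite{ZBM} found a Bessel process with drift in the super-Halfin-Whitt regime, which lies between this one and that of \cite{EG}. You \cite{You} proves process limits and their interchange in all three regimes for a class of policies, with initial laws dominated by the stationary law. We know of no earlier approximation which is uniform in the load, the initial state and time.

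Several of our tools are borrowed. The averaged drift which our correction reproduces was identified in \cite{GW,ZBM}. Applying the Koml\'os-Major-Tusn\'ady coupling \cite{KMT} to Markov chains goes back to Kurtz \cite{Kurtz}. Lemma \ref{lem:tag} uses an exponential potential of the kind common in balanced allocations \cite{PTW}. Lemma \ref{lem:smooth} is an asymptotic strong Feller estimate \cite{HM}, proved by coupling and change of measure \cite{ATW}. The summation over blocks is a form of Lindeberg's replacement method.

Section \ref{sec:model} states the results and Section \ref{sec:int} studies the integral equation. Section \ref{sec:mart} reduces the queueing system to a scalar path. Section \ref{sec:couple} couples this path with the diffusion and proves Theorem \ref{thm:main}. Sections \ref{sec:HW} and \ref{sec:lower} prove Theorems \ref{thm:HW} and \ref{thm:lower}, and Section \ref{sec:open} lists open questions.

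We write $x^+=\max(x,0)$, $x(u,t]=x(t)-x(u)$ and $\vn{x}_J=\sup_{t\in J}|x(t)|$. Paths are right continuous with left limits. For a sequence with finitely many nonzero terms we use the norm
\[|x|=\sup_{k\ge1}\Big|\sum_{i\ge k}x_i\Big|,\]
which controls the sum and every coordinate. The letter $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise, and may change from line to line.

\section{The model and the main result.}\label{sec:model}
Arrivals are Poisson with rate $\lambda n$, service times are independent exponentials of mean one, and buffers are infinite. Each queue is served in order of arrival, and ties between shortest queues are broken at random. Put
\[\eta=n^{-1/2},\qquad \beta=\sqrt n(1-\lambda),\qquad \kappa=\max(\beta,1),\qquad \eps=\sqrt{\eta\kappa}.\]
Throughout we assume
\begin{equation}\label{eq:range}
n\ge2,\qquad \lambda\le2,\qquad \eps^2\log n\le c_0,
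\end{equation}
where $c_0>0$ is a sufficiently small absolute constant. Equivalently, $n$ is large and $1-c_0/\log n\le\lambda\le2$. In particular $\lambda\ge1/2$.

Let $Q_i(t)$ be the number of servers with at least $i$ customers. As in \cite{EG}, set
\[X^n_1=\eta(Q_1-n),\qquad X^n_i=\eta Q_i,\quad i\ge2.\]
The initial state is deterministic and arbitrary. Random initial states are handled by conditioning.

Call a customer \emph{initial} if present at time zero, and \emph{new} otherwise. A server which starts with $\ell$ customers holds $(\ell-N(t))^+$ initial customers at time $t$, where the processes $N$ are independent unit Poisson processes. For $i\ge2$ let $R_i(t)$ count the servers holding at least $i$ initial customers. The process $R=(R_i)_{i\ge2}$ does not depend on arrivals or routing, and it vanishes if nobody waits at time zero. It enters the approximation as an input.

We first state the deterministic result which makes the approximation well defined.

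\begin{theorem}\label{thm:int}
Let $s,v_0\ge0$, let $\xi$ be a path on $[s,\infty)$ with $\xi(s)\le v_0$, and let $\vartheta:\R\to[0,1]$ be $1$-Lipschitz. The system
\begin{align}
y(t)&=\xi(t)+\int_s^t\vartheta(y(u))\,(v(u)-y(u))\,du,\label{eq:y}\\
v(t)&=\max\Big\{e^{-(t-s)}v_0,\ \sup_{s\le u\le t}e^{-(t-u)}y(u)\Big\}\label{eq:v}
\end{align}
has exactly one solution. It is continuous in $(v_0,\xi,\vartheta)$ for locally uniform convergence.
\end{theorem}

Equation \eqref{eq:v} is a reflection. It says that $v\ge y$ and $dv=-v\,dt+dU$, where $U$ is nondecreasing and grows only when $v=y$. For $s=v_0=0$ we write $v=\Gamma y$, so that $\Gamma y(t)=\sup_{u\le t}e^{-(t-u)}y(u)^+$.

Define the coefficients
\begin{gather*}
g(t)=\eta R_2(t)-\beta,\qquad j(t)=\Big(-X_1^n(0)e^{-t}-\int_0^te^{-(t-u)}g(u)^+du\Big)^+,\\
\sigma(t)^2=2\lambda-\eta\big(g(t)+j(t)\big),\qquad \theta(y)=\min\big\{1,\ (1-\eta(y-\beta^+))^+\big\}.
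\end{gather*}
Both $g$ and $j$ are nonincreasing, and $g\ge-\kappa$. The function $j$ is a fluid approximation of the scaled number of idle servers. Also $\sigma^2=\lambda+\nu$, where $\nu=1-R_2/n-\eta j\in[0,1]$, so $1/2\le\sigma^2\le3$.

Let $W$ be a standard Brownian motion independent of $R$, and let $Y$ solve
\begin{equation}\label{eq:Y}
Y(t)=X_1^n(0)+\int_0^t\sigma\,dW+\int_0^t\big(g+\theta(Y)\,(\Gamma Y-Y)\big)\,du.
\end{equation}
Given $R$, the pair $(Y,\Gamma Y)$ is a two-dimensional reflected diffusion. For any scalar path $y$ put $y_k=y-\eta\sum_{i=2}^k(n-R_i)$, and define the sequence-valued path $x=\Lambda y$ by
\begin{equation}\label{eq:lift}
\sum_{i\ge1}x_i=y+\eta\sum_{i\ge2}R_i,\qquad \sum_{i>k}x_i=\Gamma y_k+\eta\sum_{i>k}R_i,\quad k\ge1.
\end{equation}
Our approximation is $X=\Lambda Y$. To compare distributions, set
\[d_{t,T}(X^n,X)=\sup_F\big|\EE F(X^n,R)-\EE F(X,R)\big|,\]
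where $F$ ranges over measurable functions with $|F|\le1$ and $|F(x,R)-F(x',R)|\le\vn{x-x'}_{[t,t+T]}$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C>0$ such that, under \eqref{eq:range}, the following hold for every initial state.
\begin{enumerate}
\item[(a)] The processes $X^n$ and $X$ can be coupled, with the same $R$, so that for every $T\ge1$
\[\EE\vn{X^n-X}_{[0,T]}\le C\min\big\{\eps\sqrt T\log n,\ \sqrt n\log(nT)\big\}.\]
\item[(b)] For every $T\ge1$,
\[\sup_{t\ge0}d_{t,T}(X^n,X)\le C\eps\log n\,\big(\log n+\sqrt T\big).\]
\end{enumerate}
\end{theorem}

\begin{remark}
The limits in \cite{EG}, \cite{ZBM} and \cite{GW} observe $X^n/\sqrt T$ on a time scale $T$ of order $\beta^{-2}$, which ranges from $1$ to $n$. In each of these scalings the error in (a) is $O(n^{-1/4}\log n)$. The same is true for all heavier loads, including $\lambda=1$.
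\end{remark}

Next let $\bar X$ be the solution of the equations of \cite{EG}, started from the actual initial state:
\begin{align*}
\bar X_1(t)&=X_1^n(0)+\sqrt2W(t)-\beta t+\int_0^t(\bar X_2-\bar X_1)\,du-U(t)\le0,\\
\bar X_i(t)&=X_i^n(0)+\1\{i=2\}U(t)+\int_0^t(\bar X_{i+1}-\bar X_i)\,du,\qquad i\ge2.
\end{align*}
Here $U$ starts at zero, is nondecreasing and grows only when $\bar X_1=0$, and $\bar X_i=0$ for large $i$. Let $d^\infty_{t,T}$ be defined like $d_{t,T}$, but with the norm $\max_i|x_i|$ and with $F$ not depending on $R$. Let
\[\Delta=n-Q_1(0)+\sum_{i\ge2}Q_i(0)\]
be the initial number of idle servers plus waiting customers.

\begin{theorem}\label{thm:HW}
Suppose $0\le\beta\le\beta_0$. There is $C=C(\beta_0)$ such that for every initial state, $t\ge0$ and $T\ge1$,
\[d^\infty_{t,T}(X^n,\bar X)\le Cn^{-1/4}\log n\,\big(\log n+\sqrt T\big)+C\sqrt{\frac{\Delta+t+T}{n}}.\]
\end{theorem}

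Since $\bar X$ is continuous in its data, the case $t=0$, $\Delta=O(\sqrt n)$ contains \cite[Theorem 2]{EG}. Our last result shows that the rate $\eps$ and the ranges $t=o(n)$ and $\Delta=o(n)$ cannot be improved.

\begin{theorem}\label{thm:lower}
Let $n\to\infty$ and fix $a\in(0,1]$. Queues not mentioned below start with one customer.
\begin{enumerate}
\item[(a)] If $\lambda=\lambda_n\le1$ satisfies \eqref{eq:range} and $\lfloor2\eps^2n\rfloor$ queues start with two customers, then $\liminf\eps^{-1}d_{2,1}(X^n,X)>0$.
\item[(b)] If $\beta=0$, then $\liminf d^\infty_{an,1}(X^n,\bar X)>0$.
\item[(c)] If $\beta\ge0$ is fixed and $\lfloor an\rfloor$ queues start empty, then $\liminf d^\infty_{0,1}(X^n,\bar X)>0$.
\end{enumerate}
\end{theorem}

\section{Integral representation.}\label{sec:int}
\begin{proof}[Proof of Theorem \ref{thm:int}.]
Formula \eqref{eq:v} gives $0\le v(t)-y(t)\le v_0+2\vn{y}_{[s,t]}$ and
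\begin{equation}\label{eq:lip}
|v(t)-\tilde v(t)|\le\max\Big\{e^{-(t-s)}|v_0-\tilde v_0|,\ \sup_{s\le u\le t}e^{-(t-u)}|y(u)-\tilde y(u)|\Big\}.
\end{equation}
So the integrand in \eqref{eq:y} is a locally Lipschitz functional of the past of $y$, with linear growth. Picard iteration gives a unique local solution. Gronwall's inequality excludes explosion and gives continuity in the data.
\end{proof}

We need two estimates which do not grow exponentially in time. Both use the fact that the running maximum of an absolutely continuous function can grow only where it is attained, and then at the rate of the function.

\begin{lemma}\label{lem:stab}
Let $(y,v)$ solve \eqref{eq:y}--\eqref{eq:v} with data $(v_0,\xi,\theta)$, and let $(y^\circ,v^\circ)$ solve it with data $(v_0,\xi+e,1)$, where $e(s)=0$. With norms over $[s,s+T]$,
\[\vn{y^\circ-y}\le(1+2T)\vn e+T\vn{(1-\theta(y))(v-y)}.\]
\end{lemma}

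\begin{proof}
The function $z=y^\circ-y-e$ starts at zero and satisfies
\[z'=(v^\circ-v)-z-e+(1-\theta(y))(v-y).\]
When $|z|$ equals its running maximum, \eqref{eq:lip} gives $|v^\circ-v|\le|z|+\vn e$. At such times $|z|'\le2\vn e+\vn{(1-\theta(y))(v-y)}$.
\end{proof}

The diffusion \emph{restarted at time $s$ from $(y_0,v_0)$} is the solution $(Y,V)$ of \eqref{eq:y}--\eqref{eq:v} with $\vartheta=\theta$ and $\xi(t)=y_0+\int_s^t(\sigma\,dW+g\,du)$. We write $I=V-Y$ and $Z=V+g$. Then
\begin{equation}\label{eq:Idiff}
dI=-(\theta(Y)I+Z)\,dt-\sigma\,dW+dU,\qquad \theta(Y)I+Z\ge I+g.
\end{equation}
The inequality holds because $\theta(Y)<1$ implies $Y>0$, hence $V>I$.

\begin{lemma}\label{lem:smooth}
Fix $R$, $t$ and $T$. Let $F$ be a function of scalar paths on $[0,t+T]$ with $|F|\le1$ and
\begin{equation}\label{eq:weight}
|F(y)-F(\tilde y)|\le\sup_{u\le t+T}e^{-(t-u)^+}|y(u)-\tilde y(u)|.
\end{equation}
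For $r\le t$, a path $y$ on $[0,r]$ and $v\ge y(r)^+$, let $F_r(y,v)$ be the mean of $F$ when $y$ is continued by the diffusion restarted at $r$ from $(y(r),v)$. If $\vn{y-\tilde y}_{[0,r]}\le\delta$ and $|v-\tilde v|\le\delta$, then
\[|F_r(y,v)-F_r(\tilde y,\tilde v)|\le C\delta/\sqrt{1+t-r}.\]
\end{lemma}

\begin{proof}
Assume $\delta>0$ and put $\psi(u)=\delta(1+(t-u)^+)/(1+t-r)$ for $u\ge r$. Continue both paths with the same $W$, but give $\tilde Y$ the extra drift $-(\psi'/\psi)(Y-\tilde Y)$. This equation is well posed by the proof of Theorem \ref{thm:int}. For $z=(Y-\tilde Y)/\psi$ we get
\[z'=\big(\theta(Y)I-\theta(\tilde Y)\tilde I\big)/\psi.\]
Let $m(u)=\max\{1,\vn z_{[r,u]}\}$. Since $e^u\psi(u)$ is nondecreasing, \eqref{eq:lip} gives $|V-\tilde V|\le m\psi$. If $z=m$, then $Y>\tilde Y$ and $I\le\tilde I$, so $z'\le0$. Symmetrically $z'\ge0$ if $z=-m$. Hence $m\equiv1$.

The right side of \eqref{eq:weight} for the two continued paths is therefore at most $\psi(t)=\delta/(1+t-r)$. The extra drift is bounded by the same number and vanishes after $t$. By Girsanov's theorem, removing it costs relative entropy at most $\delta^2/(1+t-r)$. Pinsker's inequality completes the proof.
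\end{proof}

\section{Martingale representation and state space collapse.}\label{sec:mart}
Here we show that $X^n$ is close to $\Lambda Y^n$ for a scalar path $Y^n$. Only the queueing system appears in this section, so we mostly omit the superscript $n$.

\subsection{Construction.}
Call a server \emph{blocked} while it holds at least two initial customers. Blocked servers complete services according to their own clocks, which determine $R$. Let $A$ be the arrival process, and let $\Pi$ be an independent Poisson measure of unit intensity on $[0,\infty)\times(0,n]$. A point $(t,x)$ of $\Pi$ completes the service at the $\lceil x\rceil$-th busy unblocked server, if there is one. Thus $R$, $A$ and $\Pi$ are independent. We use the filtration generated by the pasts of these processes and of the tie-breaking.

The customer in service has position one. For $k\ge1$ define
\[E_k=\eta\sum_{i\le k}(n-Q_i),\qquad V_k=\eta\sum_{i>k}(Q_i-R_i),\qquad Y_k=V_k-E_k.\]
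So $\sqrt nE_k$ counts empty positions up to $k$, and $\sqrt nV_k$ counts new customers in positions above $k$. Put
\[I=E_1,\qquad V=V_1,\qquad Y=Y_1,\qquad Z=V+g,\qquad \mu=(Q_1-Q_2)/n.\]
One checks that $Y_k=Y-\eta\sum_{i=2}^k(n-R_i)$. By \eqref{eq:lift},
\[\chi(t):=|X^n(t)-\Lambda Y^n(t)|=\sup_k|V_k(t)-\Gamma Y_k(t)|.\]

Let $U_k$ be $\eta$ times the number of arrivals which find $E_k=0$. Then
\begin{align}
dE_k&=\eta(Q_1-Q_{k+1}-\lambda n)\,dt+dN_k+dU_k,\label{eq:E}\\
dV_k&=-(V_k-V_{k+1})\,dt+dM_k+dU_k,\label{eq:V}\\
Y_k(u,t]&\ge-\kappa(t-u)+N_0(u,t].\label{eq:Yk}
\end{align}
The $N_k$ and $M_k$ are martingales with jumps of size $\eta$. Their predictable quadratic variations satisfy $\langle N_k\rangle'\le3$ and $\langle M_k\rangle'=\eta(V_k-V_{k+1})\le1$. For \eqref{eq:Yk}, note that $Y_k=\eta(\sum_iQ_i-\sum_{i>k}R_i-kn)$, and let $N_0$ be the martingale part of $\eta\sum_iQ_i$. For $k=1$, the drift in \eqref{eq:E} is the negative of
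\begin{equation}\label{eq:mu}
\sqrt n(\lambda-\mu)=I+\eta Q_2-\beta=I+Z-V_2.
\end{equation}

\subsection{Martingales.}
\begin{lemma}\label{lem:mart}
There is an absolute $C_0\ge10$ with the following property, where $L=C_0\log n$. Let $M$ be a martingale with jumps bounded by $\eta$ and $\langle M\rangle'\le3$, and let $J$ be an interval of length $2n^2$. With probability at least $1-n^{-30}$, for all $u\le t$ in $J$,
\begin{equation}\label{eq:mod}
|M(u,t]|\le\sqrt{L\langle M\rangle(u,t]}+\eta L\le\omega(t-u),\qquad\text{where }\omega(\delta)=\sqrt{3L\delta}+\eta L.
\end{equation}
\end{lemma}

\begin{proof}
By Freedman's inequality \cite{Fr}, the probability that $M$ moves by $x$ before $\langle M\rangle$ has grown by $b$ is at most $2\exp(-x^2/(2b+2\eta x))$. Split $J$ at the $O(n^3)$ stopping times at which $\langle M\rangle$ has grown by a multiple of $\eta^2$. Apply the inequality between each pair of them, with $x=C(\sqrt{b\log n}+\eta\log n)$. Every $[u,t]$ lies between such a pair with $b\le\langle M\rangle(u,t]+2\eta^2$.
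\end{proof}

We will use two consequences of \eqref{eq:mod}, the second obtained by integrating by parts:
\begin{equation}\label{eq:ou}
\sup_{\delta\ge0}\big(\omega(\delta)-c\delta\big)\le\frac Lc+\eta L\quad(c>0),\qquad
\Big|\int_u^te^{-(t-w)}dM(w)\Big|\le\min\Big\{L,\sup_{u\le w\le t}|M(w,t]|\Big\}.
\end{equation}
We also use a maximal inequality. If $\En\ge0$ is adapted and $\EE\En(\tau)\le b$ for all bounded stopping times $\tau$, then $\PP(\sup\En>x)\le b/x$, and so
\begin{equation}\label{eq:max}
\EE\sup\sqrt{\En}\le2\sqrt b.
\end{equation}

A statement about time $t$ holds \emph{with overwhelming probability} (w.o.p.) if, for each deterministic interval of length $n^2$, it holds at all $t$ in the interval outside an event of probability $Cn^{-20}$. Using also the preceding interval, we may invoke such a statement at slightly earlier times.

W.o.p., \eqref{eq:mod} holds for all the $N_k$ and $M_k$ at once, for all $u\in[(t-n^2)^+,t]$. Indeed, except with probability $e^{-n}$, at most $n^4$ transitions occur in $J$. During $n^4$ transitions each queue length, and each server's number of initial customers, moves by at most $n^4$. The levels $k$ thus fall into at most $n^6$ classes, determined at the start of $J$, within each of which the martingale increments coincide. A union bound over the classes suffices.

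\subsection{Excursions.}
Let $m(t)$ be the shortest queue length. To a new customer who arrived at time $u$ and has position $p>m(t)$ at time $t$, assign the number $p-m(t)+t-u$. Let $H(t)$ be the largest of these numbers and of $\sup_{u\le t}e^{-(t-u)/2}D(u,t]/n$, where $D$ counts all service completions.

\begin{lemma}\label{lem:tag}
For $s,x\ge0$ and $T\ge1$ we have $\PP(\vn H_{[s,s+T]}>x)\le Cn^2Te^{-x/40}$. In particular, $H\le CL$ w.o.p.
\end{lemma}

\begin{proof}
Fix a customer arriving at time $u$. While the customer is present let $\Psi=\sum_{i=1}^nz^{p-\ell_i}$, where $z=5/4$ and $\ell_i$ is the length of queue $i$. Afterwards let $\Psi=0$. By the JSQ rule, $\Psi(u)\le nz$.

A completion at the customer's server divides all other terms by $z$, or sends $\Psi$ to zero. A completion elsewhere multiplies one term by $z$. An arrival divides a largest term by $z$, and that term is at least $\Psi/n$. The drift of $\Psi$ is therefore at most
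\[\big(z+z^{-1}-2-\lambda(1-z^{-1})\big)\Psi\le-\Psi/20.\]
So $e^{(t-u)/20}\Psi(t)$ is a supermartingale. If the customer's number exceeds $x$ at a time $t\ge s$, this supermartingale exceeds $e^{(x+(s-u)^+)/40}$. That has probability at most $nze^{-(x+(s-u)^+)/40}$. Integrating against the arrival intensity $\lambda n\,du$ on $[0,s+T]$ gives the required bound.

Finally, let $\Sigma(t)=n^{-1}\int_0^te^{-(t-w)/2}dD(w)$, which bounds the remaining part of $H$. Since $D$ is dominated by a Poisson process of rate $n$, we have $\EE e^{\Sigma(t)}\le e^4$. Use $\Sigma(t)\le2\Sigma(\lceil t\rceil)$ and a union bound over integer times.
\end{proof}

An \emph{excursion} of $E_k$ is a maximal interval on which it is positive. During one, all $V_i$ with $i\ge k$ are nonincreasing, and so is $Q_{k+1}$.

\begin{lemma}\label{lem:exc}
W.o.p., the following hold at time $t$ for all $k\ge1$, with an absolute constant $C_1$.
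\begin{enumerate}
\item[(i)] If $V_k>0$ and $E_k>0$, the current excursion of $E_k$ began at a time $\tau\ge t-CL$, and $E_k(t)+V_k(\tau)-V_k(t)\le C\kappa L$.
\item[(ii)] If $V_{k+1}>0$, then $n-Q_{k+1}\le C\sqrt n\kappa L$ and $E_k\le C_1\eta L$.
\item[(iii)] If $V>0$, then $I\min(Z,\sqrt n)\le CL$.
\item[(iv)] $|I-j|\le C\kappa L$, and $V=0$ if $j>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some new customer has position above $k>m(t)$. By Lemma \ref{lem:tag} this customer arrived within the last $CL$ time units, and found $E_k=0$. Thus $E_k(\tau)=\eta$, and the quantity to be bounded is $\eta-Y_k(\tau,t]$. Apply \eqref{eq:Yk} and \eqref{eq:mod}.

(ii) The first claim follows from (i) at level $k+1$. If $E_k(t)>0$, then $V_{k+1}>0$ throughout $[\tau,t]$, so $Q_1-Q_{k+1}\le n/4$ there by \eqref{eq:range}. The drift in \eqref{eq:E} is then at most $-\sqrt n/4$. Now \eqref{eq:ou} gives the second claim.

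(iii) If $V_2>0$, use (ii). Otherwise $Z(t)=\eta Q_2(t)-\beta$, and we may assume $I(t),Z(t)>0$. By \eqref{eq:mu} and the monotonicity of $Q_2$, the drift of $I$ on $[\tau,t]$ is at most $-Z(t)$. Apply \eqref{eq:ou}.

(iv) The drift of $I$ is at most $-I-g\le-I-g^++\kappa$. Suppose $I(t)>0$, and let $u$ be the latest of $0$, $t-n^2$ and the start of the current excursion. Then
\[I(t)\le e^{-(t-u)}I(u)-\int_u^te^{-(t-w)}g^+dw+\kappa+L\le j(t)+1+\kappa+L.\]
For the lower bound suppose $j(t)>L$, which forces $t\le\log n$. Until $I$ first vanishes we have $V=0$, and the drift of $I$ is $-I-g\ge-I-g^+$. Up to that time $I\ge j-L>0$ on $[0,t]$. Hence $I$ does not vanish on $[0,t]$, and both claims follow.
\end{proof}

\subsection{Collapse.}
Write
\[\rho(T)=\min\big\{\eps\sqrt T\log n,\ \sqrt n\log(nT)\big\}.\]
For $T\ge n^{3/2}/\kappa$ the second term is at most a constant times the first. For smaller $T$ the first term is the minimum.

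\begin{lemma}\label{lem:ssc}
W.o.p., $\chi\le C\eps L$. Moreover, $\EE\vn\chi_{[s,s+T]}\le C\rho(T)$ for all $s\ge0$ and $T\ge1$.
\end{lemma}

\begin{proof}
We first bound $V_k(t)$ from above. Since $V_k=Y_k+E_k$, we may assume that $V_k(t)>0$ and $E_k(t)>C_1\eta L$. Let $u$ be the last time at which $E_k$ jumped above $C_1\eta L$. On $[u,t]$ the process $U_k$ is constant and $V_{k+1}=0$, by Lemma \ref{lem:exc}(ii). By \eqref{eq:V}, \eqref{eq:mod} and Lemma \ref{lem:exc}(i), the integral $b=\int_u^tV_k\,dw$ satisfies
\[b=V_k(u)-V_k(t)+M_k(u,t]\le C\kappa L+\sqrt{L\eta b}+\eta L.\]
So $b\le C\kappa L$, and all increments of $M_k$ within $[u,t]$ are $O(\eps L)$. Solving \eqref{eq:V} and using \eqref{eq:ou},
\[V_k(t)\le e^{-(t-u)}V_k(u)+C\eps L\le\Gamma Y_k(t)+C\eps L.\]

For the lower bound fix $u\le t$ and put $p(w)=e^{-(w-u)}Y_k(u)$. We must show $p(t)\le V_k(t)+C\eps L$, so assume $p(t)>V_k(t)$. Then
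\[(e^{t-u}-1)p(t)=\int_u^tp\,dw=p(u)-p(t)\le-Y_k(u,t].\]
If $t-u>L$, bound the right side by $\eta D(u,t]\le\sqrt nH(t)e^{(t-u)/2}$ to get $p(t)\le\eta$. If $t-u\le L$, the right side is at most $C\kappa L$ by \eqref{eq:Yk}. In that case let $\tau=\sup\{w\in[u,t]:p(w)\le V_k(w)\}$. On $(\tau,t]$ we have $V_k<p$, so the increments of $M_k$ there are again $O(\eps L)$. Since $V_k(\tau)\ge p(\tau)-\eta$, equation \eqref{eq:V} gives $V_k(t)\ge p(t)-C\eps L$.

Finally, $\chi\le\sqrt nH$ always. Indeed, $V_k>0$ implies $E_k\le\sqrt n(k-m)^+\le\sqrt nH$, while $p(t)\le V_k(t)+\eta e^{-(t-u)}D(u,t]$. By Lemma \ref{lem:tag}, the $L^2$ norm of $\vn\chi_{[s,s+T]}$ is at most $C\sqrt n\log(nT)$. This settles $T\ge n^{3/2}/\kappa$. For smaller $T$, use the first claim and apply the Cauchy-Schwarz inequality on the exceptional event.
\end{proof}

\section{Brownian coupling.}\label{sec:couple}
We restore the superscript $n$, omitting it only in calculations which concern a single system. The goal of this section is the following estimate. Until it is proved, norms without a subscript are over $[s,s+T]$.

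\begin{lemma}\label{lem:block}
Fix $s\ge0$, and let $(Y,V)$ be the diffusion restarted at $s$ from $(Y^n(s),V^n(s))$. Its Brownian motion can be chosen, independent of $R$ and of the history up to $s$, so that for all $T\ge1$
\[\EE\vn{Y^n-Y}+\EE\vn{V^n-V}\le C\rho(T).\]
\end{lemma}

The function $\Gamma Y^n$ satisfies \eqref{eq:v} with $v_0=\Gamma Y^n(s)$. Hence, by \eqref{eq:lip}, any pair $(y,v)$ satisfying \eqref{eq:v} with $v_0=V^n(s)$ obeys
\begin{equation}\label{eq:VfromY}
|V^n(t)-v(t)|\le\vn{Y^n-y}_{[s,t]}+2\vn\chi_{[s,t]}.
\end{equation}
By Lemma \ref{lem:ssc} it is therefore enough to estimate $Y^n-Y$.

\subsection{The driving noise.}
Let $D^\circ$ count the points $(t,x)$ of $\Pi$ with $x\le n\nu(t)$, and put
\[B^\circ(t)=\eta(A-D^\circ)(s,t]-\int_s^t(g+j)\,du.\]
The process $Y^n$ rises by $\eta$ at arrivals and falls by $\eta$ at completions by unblocked servers. Therefore
\begin{equation}\label{eq:Yn}
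Y^n(t)=Y^n(s)+B^\circ(t)+M^\circ(t)+\int_s^t(g+I^n)\,du,
\end{equation}
where $M^\circ$ is a martingale with jumps of size $\eta$ and $\langle M^\circ\rangle'=\eta|I^n-j|$.

We use the following form of the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}; see \cite[\S7.5]{EK}. A unit Poisson process $P$ can be coupled with a Brownian motion $W_P$ so that, for all $x\ge2$ and $z\ge0$,
\[\PP\Big(\sup_{u\le x}|P(u)-u-W_P(u)|>C\log x+z\Big)\le Ce^{-z/C}.\]
Given $R$ and the history up to $s$, the increments of $A$ and $D^\circ$ are independent Poisson processes with deterministic rates $\lambda n$ and $n\nu(t)$. Apply the theorem to each after a time change. Since $\sigma^2=\lambda+\nu$, this gives a Brownian motion $W$ with the required independence such that $B(t)=\int_s^t\sigma\,dW$ satisfies
\begin{equation}\label{eq:kmt}
\PP\big(\vn{B^\circ-B}>C\eta(\log(nT)+z)\big)\le Ce^{-z}.
\end{equation}
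This coupling is not adapted. Each martingale below is therefore taken either in the filtration of the queueing system, or in the one generated by the history up to $s$ and the pasts of $R$ and $W$. In both, $\G$ denotes the drift of a process.

We begin with a crude bound, valid for all $T\ge1$:
\begin{equation}\label{eq:crude}
\big(\EE\vn{Y^n-Y}^2\big)^{1/2}\le C\sqrt n\log(nT).
\end{equation}
Let $P^n$ be $\eta$ times the number of points of $\Pi$ after time $s$ which have $x\le n-R_2$ and cause no completion. Then
\[Y^n-Y=e+P^n-\int_s^\cdot\theta(Y)I\,du,\]
where $e$ is $B^\circ-B$ plus a martingale of total variance $\eta\EE\int_s^\infty j\,du\le1$. The process $P^n$ grows only when some server is idle, and then $Y^n\le V^n\le\sqrt nH$. The integral grows only when $Y\le2\sqrt n$. Also $Y^n\ge-\sqrt n$ and $Y\ge-I$. Thus $P^n$ is constant while $Y^n-Y>\sqrt n\vn H+\vn I$, and the integral is constant while $Y-Y^n>3\sqrt n$. It follows that
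\[\vn{Y^n-Y}\le C\big(\sqrt n(1+\vn H)+\vn I+\vn e\big).\]
By \eqref{eq:Idiff}, $I$ has drift at most $-1$ above $\kappa+1$, so
\[\vn I\le3\sqrt n+\sup_{s\le u\le t\le s+T}\big(|B(u,t]|-(t-u)\big).\]
The last supremum has $L^2$ norm $O(\log2T)$. Together with Lemma \ref{lem:tag}, \eqref{eq:kmt} and Doob's inequality, this proves \eqref{eq:crude}.

From now on $T\le n^2$. Put $K=C_2\kappa L$, where $C_2$ is a large absolute constant. We choose $c_0$ after $C_2$, so that $K\le\sqrt n/100$. Call either system \emph{regular} at a given time if
\begin{equation}\label{eq:reg}
|I-j|\le\frac K{100},\qquad V=0\ \text{ if }j>\frac K{100},\qquad I\min(Z,\sqrt n)\le CL\ \text{ if }V>0.
\end{equation}
For the queueing system we also require $I\le C_1\eta L$ and $\mu\le\eta K$ if $V_2>0$.

By Lemma \ref{lem:exc} the queueing system is regular on $[s,s+T]$ outside an event of probability $Cn^{-20}$. So is the diffusion, by the same arguments applied to \eqref{eq:Idiff}. To check this, let $u$ be the start of the current excursion of $I$, or $s$ if $I$ has not yet vanished. Either $I(u)=0$, or Lemma \ref{lem:exc}(iii),(iv) hold at $u=s$. Solving \eqref{eq:Idiff} from $u$ gives $I\le j+C\kappa L$. If $j(s)>L$, then $V=0$ and $\theta(Y)=1$ until $I$ vanishes, so $I\ge j-C\kappa L$ up to that time. This gives the first two conditions. Finally $Z$ is nonincreasing on $[u,t]$, so with $c=\min(Z(t),\sqrt n)>0$ we have $I(t)\le I(u)+L/c+\eta L$. This gives the third.

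Let $s_1$ be the first time at or after $s$ with $j\le K/100$. From $s_1$ on, a regular system has $I\le K/50$. Let $\Omega_0$ be the event that, on $[s,s+T]$:
\begin{itemize}
\item both systems are regular, $\chi\le C\eps L$, and $|B^\circ-B|\le C\eta L$;
\item \eqref{eq:mod} holds for $B$, for $M^\circ$, and for the four martingales in the proof of Lemma \ref{lem:avg}, started at $s_1$ and stopped when regularity first fails.
\end{itemize}
Then $\PP(\Omega_0^c)\le Cn^{-20}$.

The next two estimates use the same test functions. Let $f$ be the piecewise linear interpolation of $x(x+\eta)$ between the points $0,\eta,2\eta,\dots$. For all $x\ge0$,
\begin{equation}\label{eq:f}
f(x+\eta)-f(x)=2\eta(x+\eta),\qquad f((x-\eta)^+)-f(x)=-2\eta x,\qquad 2x\le f'(x)\le2x+2\eta.
\end{equation}
For the queueing system, \eqref{eq:mu} then gives
\begin{equation}\label{eq:Gf}
\G f(I)=2\mu-2I(I+Z-V_2).
\end{equation}
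Define the weights
\[h_+=\frac1{Z+K},\qquad h_-=\frac1{\max(Z,2K)-K}.\]
Both are at most $2/K$. In both systems $Z$ increases only when $I=0$, and it decreases at mean speed at most $V+\eta R_2\le Z+K$. Its downward jumps have size $\eta$, leave $I$ unchanged, and raise $h_\pm$ by at most $2\eta h_\pm^2$.

\subsection{Averaging.}
Let $\varphi(z)=(\lambda/z-\eta)^+$ for $z>0$. This is the averaged idleness of \cite{GW}, in our units. We show that both systems follow it, up to a shift of order $K$ in the argument.

\begin{lemma}\label{lem:avg}
There are an absolute constant $C_3$ and a random variable $\Xi\ge0$ with $\EE[\Xi;\Omega_0]\le CKT/n$ such that the following holds on $\Omega_0$. Let $(p,z)$ be either $(I^n,Z^n)$ or $(\theta(Y)I,Z)$. For $s_1\le u\le t\le s+T$,
\begin{align*}
\int_u^tp\,dw&\ge\int_u^t\varphi(z+C_3K)\,dw-CK-\Xi,\\
\int_u^tp\,dw&\le\int_u^t\varphi(z-C_3K)\,dw+CK+\Xi\qquad\text{if }z>C_3K\text{ on }(u,t).
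\end{align*}
\end{lemma}

\begin{proof}
Write $h=h_\pm$. Statements with the lower sign are made only where $Z\ge2K$, so that $hZ=1\mp Kh$ in both cases.

\emph{The queueing system.} By \eqref{eq:Gf} and the remarks on $Z$,
\[\G\big(\tfrac12hf(I)\big)=h(\mu+IV_2)-I\pm KhI+r,\qquad |r|\le6hI^2\le KhI/4.\]
The martingale part $M$ has jumps bounded by $\eta$, and
\[\langle M\rangle'\le3h^2(I+\eta)^2+4h^4I^4\le KhI/4+1/n.\]
By \eqref{eq:mod}, $|M(u,t]|\le\langle M\rangle(u,t]+2L$. So the term $\pm KhI$ absorbs both $r$ and the martingale, up to $2L+T/n$. Since $hf(I)\le K$, integration gives
\[\pm\int_u^t\big(I-h_\pm(\mu+IV_2)\big)dw\ge-CK-T/n.\]
By \eqref{eq:mu}, $h_+\mu\ge\varphi(Z+K)$, and $h_-\mu\le\varphi(Z-K)$ when $V_2=0$. When $V_2>0$, regularity and \eqref{eq:mu} give $Z\ge\sqrt n/2-2K$, so $h_-(\mu+IV_2)\le4K/n+3I$. This proves both bounds with
\[\Xi=\frac{CKT}n+3\int_s^{s+T}I\,\1\{V_2>0\}\,dw.\]
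To bound its mean, note that $V_2$ can become positive only when $I=0$. Hence in regular states
\[\G\big(f(I)\1\{V_2>0\}\big)\le\big(2\eta K-\sqrt nI/2\big)\1\{V_2>0\},\qquad f(I)\1\{V_2>0\}\le C\eta^2L^2.\]
Stopping when regularity fails and taking expectations gives $\EE[\Xi;\Omega_0]\le CKT/n$.

\emph{The diffusion.} Put $\Theta_+=\theta(V)$ and $\Theta_-=\theta(V-K)$, so that $\Theta_+\le\theta(Y)\le\Theta_-$. These processes have finite variation. With $\Theta=\Theta_\pm$, It\^o's formula and \eqref{eq:Idiff} give
\[\G\big(\tfrac12h\Theta I^2\big)=\tfrac12h\Theta\sigma^2-\Theta I\pm Kh\Theta I+r+r_1,\qquad |r|\le3h\Theta I^2.\]
All reflection terms vanish because they carry a factor $I$. The term $r_1$ comes from the motion of $\Theta$. It vanishes if $V\ge2\sqrt n$, and otherwise $0\le r_1\le\frac12hI^2\eta V\le hI^2$. If $\Theta\ge1/2$, then $r_1\le2h\Theta I^2$. If $\Theta<1/2$, then $Z\ge\sqrt n/2$, so $I\le C\eta L$ and $r_1\le CK/n$. The martingale part has jumps bounded by $\eta$, and its quadratic variation has density at most $Ch^2\Theta^2I^2\le Kh\Theta I/4$. As before,
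\[\pm\int_u^t\big(\theta(Y)I-\tfrac12h_\pm\Theta_\pm\sigma^2\big)dw\ge-CK-CKT/n.\]

It remains to compare $\frac12h\Theta\sigma^2$ with $\varphi$. We have $(1-\eta V)^+\le\Theta\le(1-\eta V+2\eta K)^+$. Each of $\sigma^2/2-1$, $\lambda-1$ and $\eta(Z-V)$ is $O(\eta(K+g^+))$. Therefore
\[\big(\lambda-\eta Z-C\eta(K+g^+)\big)^+\le\tfrac12\Theta\sigma^2\le\big(\lambda-\eta Z+C\eta(K+g^+)\big)^+.\]
Where $g\le K$, this is the desired comparison with $\varphi(Z\pm C_3K)$. Where $g>K$, there is an additional error of at most $C\eta hg\le C\eta$, and none if $V\ge2\sqrt n$. But $g(t)>K$ implies
\[V(t)\ge Y(t)\ge-K+K(t-s_1)-\omega(t-s_1).\]
So the additional error is present for a time $O(\sqrt n)$, and its integral is $O(1)$.
\end{proof}

We deduce that on $\Omega_0$
\begin{equation}\label{eq:long}
\vn{Y^n-Y}\le C\big(K+\Xi+\eps L\sqrt T\big).
\end{equation}
Before $s_1$ we have $V^n=V=0$, so $|Y^n-Y|=|I^n-I|\le K/50$. After $s_1$, suppose that $Y^n-Y>(2C_3+1)K$ on $(u,t)$. Then $Z^n-C_3K>Z+C_3K>0$ there. Since $\varphi$ is nonincreasing, Lemma \ref{lem:avg} gives
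\[\int_u^t\big(I^n-\theta(Y)I\big)dw\le CK+2\Xi.\]
By \eqref{eq:Yn}, the rest of the increment of $Y^n-Y$ is that of $B^\circ-B+M^\circ$. This is $O(\eps L\sqrt T)$ because $\langle M^\circ\rangle'\le\eta K$. Taking for $u$ the last crossing of $(2C_3+1)K$ bounds $Y^n-Y$ from above. The lower bound is symmetric.

\subsection{An energy estimate.}
For small $T$ the term $K$ in \eqref{eq:long} is too large. We therefore introduce an intermediate system, adapted to the filtration of the queue. Let $(Y^\circ,V^\circ)$ solve \eqref{eq:y}--\eqref{eq:v} with $\vartheta=1$, $v_0=V^n(s)$ and $\xi=Y^n(s)+B^\circ+\int_s^\cdot g\,du$. Put
\[I^\circ=V^\circ-Y^\circ,\qquad \alpha=Y^n-Y^\circ,\qquad \iota=I^n-I^\circ.\]
If $\theta(Y)<1$, then $V>0$ and $1-\theta(Y)\le\eta\min(Z,\sqrt n)$. So \eqref{eq:reg} and Lemma \ref{lem:stab} give
\begin{equation}\label{eq:inter}
\vn{Y^\circ-Y}\le C\eta LT\qquad\text{on }\Omega_0.
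\end{equation}

\begin{lemma}\label{lem:energy}
$\EE[\min(K,\vn\alpha);\Omega_0]\le C\eps L\sqrt T$.
\end{lemma}

\begin{proof}
We omit the superscript $n$. Let $\zeta$ be the first time at which the queueing system is not regular or $|\alpha|+|\iota|>K/50$, capped at $s+T$. All drifts below are computed before $\zeta$.

\emph{Step 1: drifts of the differences.} By \eqref{eq:Yn},
\begin{equation}\label{eq:Ga}
\G\alpha=\iota,\qquad \G\alpha^2\le2\alpha\iota+\eta K.
\end{equation}
An arrival applies the map $x\mapsto(x-\eta)^+$ to both $I$ and $I^\circ$, so it does not increase $\iota^2$. A point of $D^\circ$ raises $I^\circ$ by $\eta$. Between jumps $I^\circ$ moves at speed $c=j-I^\circ-V^\circ$, or $c^+$ when $I^\circ=0$. In the latter case $\iota\ge0$, so replacing $c^+$ by $c$ can only increase $\G\iota^2$.

Points of $\Pi$ change $\iota$ by $\pm\eta$ at total rate at most $\sqrt n(V+K)$, with drift
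\[\sqrt n(\mu-\nu)=j-I-V+V_2.\]
Subtracting $c$ and using $V-V^\circ=\alpha+\iota$ gives $-\alpha-2\iota+V_2$. By regularity, $\iota V_2\le IV_2\le C\eta LV$. Hence
\begin{equation}\label{eq:Gi}
\G\iota^2\le-2\alpha\iota-4\iota^2+C\eta L(V+K).
\end{equation}
After $s_1$ we have $|c|\le V+K$, and \eqref{eq:f} gives
\[\G f(I^\circ)=2\nu-2I^\circ(I^\circ+V^\circ+g)+O(\eta(V+K)).\]
Put $q=f(I)-f(I^\circ)$ and $S=I+I^\circ$. Then $|q|\le(S+2\eta)|\iota|$, and subtracting from \eqref{eq:Gf} yields
\begin{equation}\label{eq:Gq}
\G q=-2(Z+S)\iota-2I^\circ(\alpha+\iota)+O(\eta L(V+K)).
\end{equation}

\emph{Step 2: the energy.} The errors in \eqref{eq:Gi} and \eqref{eq:Gq} grow with $V$. We remove this growth with the weight $h=h_+$, for which $h(V+K)\le2$. Let $\Phi=\alpha q+K\iota^2$ and
\[\En=\begin{cases}4(\alpha^2+\iota^2)&\text{before }s_1,\\ \alpha^2+h\Phi&\text{from }s_1\text{ on.}\end{cases}\]
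From $s_1$ up to and including $\zeta$ we have $S+2\eta\le K$, so $h|\alpha q|\le\alpha^2/2+hK\iota^2$. Thus $\En\ge\alpha^2/2$, and $\En$ does not jump up at $s_1$. We claim that
\begin{equation}\label{eq:GE}
\G\En\le C\eta KL.
\end{equation}
Before $s_1$ this follows from \eqref{eq:Ga} and \eqref{eq:Gi}, because $V=0$.

After $s_1$, write $\G(h\Phi)$ as $h\G\Phi$ plus the contribution of the jumps of $h$, each multiplied by the value of $\Phi$ after the jump. There are three correction terms.
\begin{itemize}
\item The upward jumps of $h$ have drift at most $2h$, and any jump changes $\Phi$ by $O(\eta K^2)$. They contribute at most $2h(|\alpha q|+K\iota^2)+C\eta K$.
\item A downward jump of $h$ occurs at an arrival with $I=0$. Afterwards $|q|\le\iota^2+2\eta|\iota|$, so $\Phi\ge\frac K2\iota^2-\eta K|\iota|\ge-\eta^2K$. These jumps have size at most $\eta h^2$ and rate at most $2n$, so they contribute at most $C\eta$.
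\item The covariation of $\alpha$ and $q$ has density $O(\sqrt nK\cdot\eta\cdot\eta K)$. It contributes $O(\eta K)$ to $h\G\Phi$.
\end{itemize}
Consequently
\[\G\En\le2\alpha\iota+h\big(\alpha\G q+q\iota+K\G\iota^2+2|\alpha q|+2K\iota^2\big)+C\eta K.\]
Insert \eqref{eq:Gi} and \eqref{eq:Gq}. The term $2\alpha\iota$ cancels exactly against $-2h(Z+K)\alpha\iota$. Using $S\le2I^\circ+|\iota|$, we obtain
\[\G\En\le h\Big(-2I^\circ\alpha^2-2K\iota^2+(10I^\circ+4|\iota|)|\alpha\iota|+(S+2\eta)\iota^2\Big)+C\eta KL.\]
Now $10I^\circ|\alpha\iota|\le2I^\circ\alpha^2+\frac{25}2I^\circ\iota^2$. Since $I^\circ\le K/25$, $|\alpha|\le K/50$ and $S+2\eta\le K/10$, the bracket is nonpositive. This proves \eqref{eq:GE}.

\emph{Step 3: conclusion.} Since $\En(s)=0$, \eqref{eq:GE} and \eqref{eq:max} give
\[\EE\vn\alpha_{[s,\zeta]}\le C\sqrt{\eta KLT}\le C\eps L\sqrt T.\]
On $\Omega_0$, if $\zeta<s+T$, then \eqref{eq:VfromY} gives $K/50\le|\alpha(\zeta)|+|\iota(\zeta)|\le3\vn\alpha_{[s,\zeta]}+C\eps L$. So on $\Omega_0$ we always have $\min(K,\vn\alpha)\le C(\vn\alpha_{[s,\zeta]}+\eps L)$.
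\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}.]
For $T\ge n^{3/2}/\kappa$, use \eqref{eq:crude}. For smaller $T$, the event $\Omega_0^c$ contributes $O(n^{-9})$ by \eqref{eq:crude} and the Cauchy-Schwarz inequality. In this range also $KT/n\le C\eps L\sqrt T$.

If $T\ge\kappa\sqrt n$, then $K\le C\eps L\sqrt T$, and \eqref{eq:long} suffices. If $T<\kappa\sqrt n$, then $\eta T\le\eps\sqrt T$. Taking the better of \eqref{eq:long} and \eqref{eq:inter} gives
\[\vn{Y^n-Y}\le C\big(\min(K,\vn\alpha)+\Xi+\eps L\sqrt T\big)\qquad\text{on }\Omega_0,\]
and Lemmas \ref{lem:avg} and \ref{lem:energy} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
\begin{proof}
By \eqref{eq:lift} and \eqref{eq:lip}, for any two scalar paths,
\begin{equation}\label{eq:Llip}
|\Lambda y(t)-\Lambda\tilde y(t)|\le\sup_{u\le t}e^{-(t-u)}|y(u)-\tilde y(u)|.
\end{equation}
Part (a) now follows from Lemmas \ref{lem:ssc} and \ref{lem:block} with $s=0$.

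For (b), fix $t$ and a test function $F$. By \eqref{eq:Llip}, the function $F^*(y)=F(\Lambda y,R)$ satisfies \eqref{eq:weight}. In the notation of Lemma \ref{lem:smooth}, put
\[a(r)=\EE\,F^*_r\big(Y^n|_{[0,r]},V^n(r)\big).\]
This is the mean of $F^*$ on the path which follows the queue until $r$ and the diffusion afterwards. Thus $a(0)=\EE F(X,R)$. Lemmas \ref{lem:ssc} and \ref{lem:block} with $s=t$ give
\[|\EE F(X^n,R)-a(t)|\le C\rho(T).\]

Let $r_k=(t+1-2^k)^+$ for $k\ge0$, and suppose $r_k>0$. Use the coupling of Lemma \ref{lem:block} with $s=r_{k+1}$. By the Markov property of the diffusion given $R$, the number $a(r_{k+1})$ is the mean of $F^*_{r_k}$ evaluated at the coupled path and its value $V(r_k)$. Since $r_k-r_{k+1}\le2^k=1+t-r_k$, Lemmas \ref{lem:smooth} and \ref{lem:block} give
\[|a(r_k)-a(r_{k+1})|\le C2^{-k/2}\rho(2^k).\]
There are $O(\log n)$ terms with $2^k\le n^2$, each at most $C\eps\log n$. The others sum to at most
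\[C\sum_{2^k>n^2}2^{-k/2}\sqrt n\log(n2^k)\le C\eta\log n.\]
Hence $|a(t)-a(0)|\le C\eps\log^2n$ for every $t$, which proves (b).
\end{proof}

\section{The Halfin-Whitt equations.}\label{sec:HW}
We now remove the corrections in \eqref{eq:Y} one at a time. In this section constants may depend on $\beta_0$.

\begin{proof}[Proof of Theorem \ref{thm:HW}.]
Put $t'=t+T$ and $\delta=(\Delta+t')/n$. We may assume $\delta\le1/2$. By Theorem \ref{thm:main}(b) it suffices to show that $d^\infty_{t,T}(X,\bar X)\le C\sqrt\delta$. Note that $\int_0^\infty\EE R_2\,du\le\Delta$.

Let $\bar g=\EE g$. Let $(\tilde Y,\tilde V)$ solve \eqref{eq:y}--\eqref{eq:v} with $s=v_0=0$, $\vartheta=1$ and input $X_1^n(0)+\int_0^\cdot(\sigma\,dW+\bar g\,du)$. Define $(\bar Y,\bar V)$ in the same way with $\sqrt2$ in place of $\sigma$. Write $\tilde I=\tilde V-\tilde Y$ and $\bar I=\bar V-\bar Y$. Since $(\EE R_i)'=\EE R_{i+1}-\EE R_i$, substitution shows that
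\[\bar X=\big(-\bar I,\ \bar V+\eta\EE R_2,\ \eta\EE R_3,\ \dots\big).\]

First we compare $Y$ with $\tilde Y$. Let $\tilde Z=\tilde V+\bar g$, which increases only when $\tilde I=0$. Let $\tau$ be the first zero of $\tilde I$, capped at $t'$. It\^o's formula for $\tilde I^3\tilde Z^+$ gives
\[\EE\int_\tau^{t'}(\tilde I\tilde Z^+)^2du\le3\,\EE\int_\tau^{t'}\tilde I\tilde Z^+du,\]
so the left side is at most $9t'$. We have $\theta(\tilde Y)=1$ before $\tau$, and $1-\theta(\tilde Y)\le\eta\tilde Z^+$ always. Also $\operatorname{Var}R_2\le\EE R_2$. By Girsanov's theorem, the relative entropy of $(R,\tilde Y)$ with respect to $(R,Y)$ on $[0,t']$ is at most
\[2\,\EE\int_0^{t'}\big((g-\bar g)^2+(1-\theta(\tilde Y))^2\tilde I^2\big)du\le C\delta.\]
Their total variation distance is thus at most $C\sqrt\delta$.

Next we show that $\tilde Y$ stays low. We have
\[d(\tilde Y^2+\tilde I^2)=2(\tilde Y-\tilde I)(\sigma\,dW+\bar g\,dt)+(2\sigma^2-4\tilde I^2)\,dt.\]
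While $\tilde Y\le\sqrt n/2$, the drift is at most $\EE R_2+\beta^2+6$, because $\tilde Y\ge-\tilde I$. By optional stopping, $\tilde Y$ reaches $\sqrt n/2$ before $t'$ with probability at most $C\delta$. Otherwise $\tilde Y_k\le0$ for $k\ge2$, and
\[\Lambda\tilde Y=\big(-\tilde I,\ \tilde V+\eta R_2,\ \eta R_3,\ \dots\big)\qquad\text{on }[0,t'].\]

It remains to compare this vector with $\bar X$. For $\alpha=\tilde Y-\bar Y$ and $\iota=\tilde I-\bar I$, the reflection terms can only decrease $\alpha^2+\iota^2$. Its remaining drift is $-4\iota^2+2(\sigma-\sqrt2)^2$. Since $2-\sigma^2=\eta\beta+R_2/n+\eta j$, we have $\EE\int_0^{t'}(\sigma-\sqrt2)^2du\le C\delta$. By \eqref{eq:max},
\[\EE\big(\vn\alpha_{[0,t']}+\vn\iota_{[0,t']}\big)\le C\sqrt\delta.\]
Finally, $z_i=R_i-\EE R_i$ has drift $z_{i+1}-z_i$, and $\sum_iz_i(z_{i+1}-z_i)\le0$. The process $R$ makes at most $\Delta$ jumps, each of size one in a single coordinate. So $\EE\sum_iz_i^2\le\Delta$ at every bounded stopping time. By \eqref{eq:max}, $\eta\,\EE\sup_{u,i}|z_i(u)|\le2\sqrt\delta$.
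\end{proof}

\section{Lower bounds.}\label{sec:lower}
The error of order $\eps$ arises because $V$ decays deterministically while servers are idle, whereas $V^n$ does not.

\begin{proof}[Proof of Theorem \ref{thm:lower}.]
(a) Pass to a subsequence along which $1/\kappa\to\gamma$ and $\beta/\kappa\to b$. If $\gamma=0$, then $b=1$. By Theorems \ref{thm:int} and \ref{thm:main}(a), $(Y^n,V^n)/\kappa$ converges in law to the solution of \eqref{eq:y}--\eqref{eq:v} with $s=v_0=0$, $\vartheta=1$ and input
\[\gamma\sqrt2W(t)+2(1-e^{-t})-bt.\]
The path $\xi(t)=2(1-e^{-t})-t$ belongs to the support of this input. Its solution is $y=v=\xi$ on $[0,1]$, and
\[v(t)=(1-2/e)e^{1-t},\qquad v(t)-y(t)=1-te^{1-t},\qquad t\ge1.\]
Hence there are $c,p>0$ such that for large $n$ the event
\[\Big\{V^n(2)\ge c\kappa,\quad \inf_{[2,3]}I^n\ge c,\quad \vn{V^n}_{[0,3]}\le\kappa\Big\}\]
has probability at least $p$. On this event $Q_2<n$ throughout $[0,3]$, so no queue reaches length three. The $m=\sqrt nV^n(2)\ge c\eps^2n$ new customers waiting at time $2$ are therefore at distinct servers. Moreover $\sqrt nV^n(3)$ equals the number of these servers with no completion in $(2,3]$.

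Given the state at time $2$, that number is binomial with parameters $m$ and $1/e$. By the central limit theorem, for some $c'>0$ it lies within $c'\eps\sqrt n$ of $m/e$ with probability at most $p/2$. Now take
\[F(x,R)=\tfrac12\min\Big\{1,\ \inf_{[2,3]}(-x_1)^+,\ |v(3)-v(2)/e|\Big\},\qquad v=\sum_{i\ge2}(x_i-\eta R_i).\]
This is an admissible test function, and $F(X,R)=0$ by \eqref{eq:v}. On the other hand $\EE F(X^n,R)\ge pc'\eps/4$ for large $n$.

(b) We always have $X_2^n\le\sqrt n$. But $\bar X_2(an)\ge\bar X_1(an)+\bar X_2(an)\ge\sqrt2W(an)$, which exceeds $\sqrt n+1$ with probability bounded away from zero.

(c) With probability tending to one, neither $X_1$ nor $\bar X_1$ reaches zero on $[0,1]$. Their values at time $1$ then coincide with Gaussian variables having the same mean. Since $\sigma(u)^2\to2-ae^{-u}$, the limiting variances differ by $a(e^{-1}-e^{-2})$. Theorem \ref{thm:main} transfers this discrepancy from $X$ to $X^n$.
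\end{proof}

\section{Open questions.}\label{sec:open}
Theorems \ref{thm:main} and \ref{thm:lower} leave a gap of $\log n$ in the pathwise bound on bounded intervals, and of $\log^2n$ in the bound which is uniform in time. We do not know the correct logarithmic factors.

Our approximation does not cover a fixed load $\lambda<1$. There a large backlog can coexist with many idle servers, and we expect that more than one Brownian motion is needed. Finally, we have used exponential interarrival and service times throughout. It would be interesting to find an approximation for general distributions which is likewise uniform in the initial state and the load.

\end{document}
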